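\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hb}{\overline H}
\newcommand{\tu}{\widetilde u}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\BUC}{BUC}

\begin{document}

\title[A Barrier Proof of Homogenization in Infinite Dimensions]
{A Barrier Proof of Periodic Homogenization for Hamilton--Jacobi
Equations of Infinite Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Park's homogenization theorem, including the rate
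$O(\e^{1/3})$, for possibly nonconvex Hamilton--Jacobi equations on the
configuration space of infinitely many particles. We attach a corrector to
each member of a family of paraboloids lying above a regularization of the
effective solution. The lower envelope is a supersolution of the oscillatory
equation up to a small error, and the comparison principle gives convergence
and the rate together. The argument needs neither uniform Lipschitz estimates
nor compactness for the oscillatory solutions. It also shows that the rate
holds without rearrangement invariance.
\end{abstract}

\maketitle

\section{Introduction}

A system with a continuum of particles in $\R^d$, labeled by the points of
$I=[0,1]^d$, has the Hilbert space $V=L^2(I;\R^d)$ as its configuration space.
When the particles move in a medium of small period $\e$, one is led to the
problem
\[
{\rm(CP)}_\e\quad
\begin{cases}
u^\e_t+H\left(\frac x\e,Du^\e\right)=0&\text{in }V\times(0,\infty),\\
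u^\e(x,0)=u_0(x)&\text{on }V,
\end{cases}
\]
with a Hamiltonian $H:V\times V\to\R$. Write $\m(x):=\int_Ix(i)\,di$ for the
mean of $x\in V$. We regard each $p\in\R^d$ as a constant element of $V$, so
that $\|p\|=|p|$ and $\langle p,x\rangle=p\cdot\m(x)$. For data of the form
$u_0=\tu_0\circ\m$, Park \cite{Park} proved that $u^\e(x,t)$ converges at the
rate $O(\e^{1/3})$ to $\tu(\m(x),t)$, where
\[
(\overline{\rm CP})\quad
\begin{cases}
\tu_t+\Hb(D\tu)=0&\text{in }\R^d\times(0,\infty),\\
\tu(q,0)=\tu_0(q)&\text{on }\R^d.
\end{cases}
\]
The number $\Hb(p)$ is the constant $c$ for which one can solve the cell
problem
\begin{equation}\label{eq:cell}
H(y,p+Dv)=c\qquad\text{in }V.
\end{equation}
The purpose of this paper is to give a simpler proof of this result.

In Euclidean space, periodic homogenization goes back to Lions, Papanicolaou,
and Varadhan \cite{LPV} and to the perturbed test functions of Evans
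\cite{Evans}. The exponent $1/3$ is due to Capuzzo-Dolcetta and Ishii
\cite{CDI}; see \cite{ACS} for a version of their argument for the Cauchy
problem. Liu, Wang, and Zhang \cite[Section~1.1]{LWZ} report recent work,
which we know only through their account, showing that this exponent is
optimal in $\R^n$ for $n\ge3$ and can be raised to $1/2$ for $n=1$. For convex
Hamiltonians the rate is $O(\e)$. This was proved by Tran and Yu \cite{TY},
and was extended to the Wasserstein space in \cite{DEHZ} and to the present
setting in \cite{Park2}. These three papers use optimal control formulas,
which require convexity.

To our knowledge, the only earlier proof for nonconvex $H$ on $V$ is that of
\cite{Park}. It establishes uniform Lipschitz bounds for $u^\e$, shows that
$u^\e$ is nearly a function of the mean, extracts a limit, and identifies the
limit by perturbed test functions. A separate argument, modeled on \cite{CDI},
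then yields the rate. There the momentum of the corrector varies with the
point, which leads to two nested doublings of variables. Each of them needs
Stegall's variational principle to produce a maximum point.

\subsection{Motivation}
These steps can be avoided by building a barrier for $u^\e$ out of correctors
with \emph{constant} momenta. At the cost of an error $O(\delta)$,
inf-convolution replaces $\tu$ by a function that is touched from above at
every point by a paraboloid with Hessian $\delta^{-1}\mathrm{Id}$. We double
the Hessian, add the corrector for the slope at the contact point, and take
the minimum of the resulting functions. The correctors contribute only
$O(\e)$, so a paraboloid can realize the minimum only within distance
$O(\sqrt{\e\delta})$ of its contact point. In that region its slope changes by
$O(\sqrt{\e/\delta})$. The total error at time $t$ is therefore of order
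\[
\delta+t\sqrt{\e/\delta},
\]
and we choose $\delta=t^{2/3}\e^{1/3}$. The correctors for different slopes
need not be related to one another in any way.

The ingredients are classical. The discounted cell problem comes from
\cite{LPV}, and the addition of a corrector to a smooth function from
\cite{Evans}. Approximate correctors were used in place of exact ones by Ishii
\cite{Ishii-ap}. For inf-convolution see Lasry and Lions \cite{LL}, and for
pasting supersolutions by a minimum see Perron's method \cite{Ishii-Perron}.
Caffarelli and Souganidis \cite{CS} obtained rates for uniformly elliptic
equations by regularizing the effective solution and reducing to quadratic
test functions, an idea close to ours. Our contribution is to combine these
devices into one explicit global barrier.

\subsection{Main Assumptions}
Let $\Lambda:=L^2(I;\Z^d)$, and let $\mathcal G$ be the group of Borel
isomorphisms of $I$ that preserve Lebesgue measure. We keep the numbering of
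\cite{Park} for the conditions on $H$. In them, $x,y,\xi,\xi'\in V$ are
arbitrary.
\begin{itemize}
\item[(H1)] $H(x+k,\xi)=H(x,\xi)$ for all $k\in\Lambda$.
\item[(H2)] $H(x\circ g,\xi\circ g)=H(x,\xi)$ for all $g\in\mathcal G$.
\item[(H3)] There are constants $L$ and, for each $R>0$, $L_R$ such that
\begin{align*}
|H(x,\xi)-H(y,\xi)|&\le L(1+\|\xi\|)\|x-y\|,\\
|H(x,\xi)-H(x,\xi')|&\le L_R\|\xi-\xi'\|\qquad\text{if }\|\xi\|,\|\xi'\|\le R.
\end{align*}
\item[(H4)] $\inf_{x\in V}H(x,\xi)\to+\infty$ as $\|\xi\|\to\infty$.
\end{itemize}
Our condition on the initial data is
\begin{itemize}
\item[(I)] $u_0=\tu_0\circ\m$, where $\tu_0:\R^d\to\R$ is bounded and
Lipschitz.
\end{itemize}
It is implied by the conditions of \cite{Park}, which ask that $u_0$ depend
only on the mean and belong to $C^1_b(V)$. Solutions of the Cauchy problems
are understood to be viscosity solutions that are bounded and uniformly
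continuous on each strip $0\le t\le T$.

\subsection{Main Results}
The following two statements contain Theorems~1.1 and~1.2 of \cite{Park},
together with the characterization of $\Hb$ given there.

\begin{thm}\label{thm1}
Let $H$ satisfy {\rm(H1)}, {\rm(H3)}, and {\rm(H4)}. There is a locally
Lipschitz, coercive function $\Hb:\R^d\to\R$ with the following properties.
\begin{enumerate}
\item If $u_0$ satisfies {\rm(I)}, then ${\rm(CP)}_\e$ and
$(\overline{\rm CP})$ have unique solutions $u^\e$ and $\tu$, and
$u^\e(x,t)\to\tu(\m(x),t)$ as $\e\to0$, uniformly on $V\times[0,T]$ for each
$T>0$.
\item If {\rm(H2)} also holds, then for each $p\in\R^d$ the cell problem
\eqref{eq:cell} has a solution in $\BUC(V)$ if and only if $c=\Hb(p)$. This
solution can be chosen Lipschitz, $\Lambda$-periodic, and
$\mathcal G$-invariant.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Assume {\rm(H1)}, {\rm(H3)}, {\rm(H4)}, and {\rm(I)}. There is a constant $C$,
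depending only on $H$, $d$, and $\Lip\tu_0$, such that
\[
|u^\e(x,t)-\tu(\m(x),t)|\le C\,t^{2/3}\e^{1/3}
\qquad\text{for all }x\in V,\ t\ge0,\ \e>0.
\]
\end{thm}

\begin{rem}[The role of rearrangements]
In \cite{Park}, the correctors are obtained from the compactness of $V$ modulo
$\Lambda$ and $\mathcal G$. For convergence and the rate, we need only that
$V/\Lambda$ has finite diameter. Compactness enters solely in
Theorem~\ref{thm1}(2), which shows that our $\Hb$ is the one in \cite{Park} and
is not used elsewhere.
\end{rem}

Section~\ref{sec2} recalls the well-posedness theory, which is also the
starting point of \cite{Park}. Section~\ref{sec3} constructs $\Hb$ and the
correctors, and Section~\ref{sec4} constructs the barrier. We use no result
proved in \cite{Park}, and no finite-dimensional homogenization theorem.

\begin{ex}[Distinguishable particles]
Let $i_1$ and $x_1$ denote the first coordinates of $i$ and $x$. The nonconvex
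Hamiltonian
\[
H(x,\xi)=(\|\xi\|^2-1)^2+\int_I i_1\cos\bigl(2\pi x_1(i)\bigr)\,di
\]
satisfies (H1), (H3), and (H4), so Theorem~\ref{thm2} applies. It violates
(H2), since it is not invariant under the relabeling $i_1\mapsto1-i_1$.
\end{ex}

\section{Well-posedness and regularity}\label{sec2}

We write $D^+f(x)$ and $D^-f(x)$ for the sets of derivatives at $x$ of $C^1$
functions that touch $f$ locally at $x$ from above and from below,
respectively. Subsolutions are tested with $D^+$ and supersolutions with $D^-$.
If $f$ is $K$-Lipschitz, every element of $D^\pm f(x)$ has norm at most $K$.

\subsection{Well-posedness}
We quote the following case of the comparison and existence theorems of
Crandall and Lions \cite{CL1,CL2}. It does not require coercivity.

\begin{prop}\label{prop:CL}
Let $X$ be $V$ or $\R^d$. Suppose that $F:X\times X\to\R$ satisfies {\rm(H3)}
and that $F(\cdot,0)$ is bounded. Let $\lambda,T>0$.
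\begin{enumerate}
\item The equation $\lambda v+F(x,Dv)=0$ has a solution in $\BUC(X)$. In this
class, every subsolution lies below every supersolution.
\item The equation $w_t+F(x,Dw)=0$ has a solution in $\BUC(X\times[0,T])$ with
any given bounded Lipschitz initial data. In this class, a subsolution that
lies below a supersolution at $t=0$ does so on $X\times[0,T]$.
\end{enumerate}
\end{prop}

Rounding each coordinate of $x(i)$ down to an integer shows that
\begin{equation}\label{eq:round}
\text{for every $x\in V$ there is $k\in\Lambda$ with }\|x-k\|\le\sqrt d.
\end{equation}
By (H1) and (H3), $H$ is therefore bounded on $V\times\{\|\xi\|\le R\}$ for
every $R$. In particular, Proposition~\ref{prop:CL} applies to $H(x/\e,\xi)$
and to $H(x,p+\xi)$.

\subsection{A Lipschitz criterion}
The next fact is standard. We derive it from the comparison principle.

\begin{lem}\label{lem:lip}
Let $v\in\BUC(V)$, and suppose that $\|\xi\|\le K$ whenever $y\in V$ and
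$\xi\in D^+v(y)$. Then $v$ is $K$-Lipschitz.
\end{lem}

\begin{proof}
Fix $h\in V$ and put $w(y,t):=v(y+th)-K\|h\|t$. Let $(\xi,\tau)\in D^+w(y,t)$.
Then $\xi\in D^+v(y+th)$. Since $s\mapsto w(y-sh,t+s)$ is affine with slope
$-K\|h\|$, we also have $\tau=\langle\xi,h\rangle-K\|h\|\le0$. Thus $w$ is a
subsolution of $w_t=0$, while $(y,t)\mapsto v(y)$ is a solution with the same
initial data. Proposition~\ref{prop:CL}(2), with $F=0$ and $T=1$, gives
$v(y+h)-K\|h\|\le v(y)$.
\end{proof}

\section{The cell problem and the effective Hamiltonian}\label{sec3}

\subsection{Approximate correctors}
For $p\in\R^d$ and $\lambda>0$, let $v^\lambda_p\in\BUC(V)$ solve
\begin{equation}\label{eq:discount}
\lambda v^\lambda_p+H(y,p+Dv^\lambda_p)=0\qquad\text{in }V,
\end{equation}
and define
\[
\Hb(p):=\limsup_{\lambda\to0}\bigl(-\lambda v^\lambda_p(0)\bigr).
\]
We call $v$ an \emph{$\eta$-corrector for $p$} if it is a subsolution of
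\eqref{eq:cell} with $c=\Hb(p)+\eta$ and a supersolution with
$c=\Hb(p)-\eta$.

\begin{prop}\label{prop:corr}
Assume {\rm(H1)}, {\rm(H3)}, and {\rm(H4)}. Then $\Hb$ is finite, locally
Lipschitz, and coercive. For every $R\ge0$ there is $K$ such that, whenever
$|p|\le R$ and $\eta>0$, some $\eta$-corrector $v$ for $p$ satisfies
\begin{equation}\label{eq:K}
0\le v\le K,\qquad\Lip v\le K.
\end{equation}
\end{prop}

\begin{proof}
Comparison with constants gives
\begin{equation}\label{eq:const}
\inf_VH(\cdot,p)\le-\lambda v^\lambda_p\le\sup_VH(\cdot,p).
\end{equation}
The same bounds hold for $\Hb(p)$, so $\Hb$ is finite and coercive.

Let $|p|\le R$. By \eqref{eq:discount}, \eqref{eq:const}, and (H4), the
elements of $D^+v^\lambda_p(y)$ are bounded by a constant $K_0$ independent of
$y$, $p$, and $\lambda$. Lemma~\ref{lem:lip} gives
$\Lip v^\lambda_p\le K_0$. By (H1) and uniqueness, $v^\lambda_p$ is
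$\Lambda$-periodic, so \eqref{eq:round} bounds its oscillation by
$K:=K_0\sqrt d$. Hence $v:=v^\lambda_p-\inf v^\lambda_p$ satisfies
\eqref{eq:K}, and
\[
\sup_V|\lambda v^\lambda_p+\Hb(p)|
\le\lambda K+|\lambda v^\lambda_p(0)+\Hb(p)|.
\]
By the definition of $\Hb$, we can choose $\lambda$ so that the right side is
at most $\eta$. Then $v$ is an $\eta$-corrector by \eqref{eq:discount}.

Finally, let $|p'|\le R$. By (H3), the functions
$v^\lambda_{p'}\pm\lambda^{-1}L_{R+K}|p-p'|$ are a supersolution and a
subsolution of \eqref{eq:discount}. Thus
$\lambda|v^\lambda_p-v^\lambda_{p'}|\le L_{R+K}|p-p'|$, and so
$|\Hb(p)-\Hb(p')|\le L_{R+K}|p-p'|$.
\end{proof}

\subsection{Exact correctors}
This subsection is not needed for Section~\ref{sec4}. We use the fact, from
Gomes and Nurbekyan \cite{GN}, that the pseudometric
\[
\rho(x,y):=\inf\{\|x-y\circ g-k\|:g\in\mathcal G,\ k\in\Lambda\}
\]
makes $V$ a compact metric space once points at distance zero are identified.

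\begin{proof}[Proof of Theorem~\ref{thm1}(2)]
If $v\in\BUC(V)$ solves \eqref{eq:cell}, comparison of $v^\lambda_p$ with
$v-c/\lambda\pm\|v\|_\infty$ gives
$|\lambda v^\lambda_p+c|\le2\lambda\|v\|_\infty$. Hence $c=\Hb(p)$.

For existence we use compactness, as in \cite{LPV,Park}. The map
$y\mapsto y\circ g$ is a linear isometry of $V$ onto itself that fixes $p$. By
(H2) and uniqueness, $v^\lambda_p$ is therefore $\mathcal G$-invariant. So the
$(1/n)$-correctors $v_n$ constructed above are $K$-Lipschitz for $\rho$. By
the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $V$ to a
bounded, Lipschitz, periodic, $\mathcal G$-invariant function $v$. By
Proposition~\ref{prop:CL}(1), there is a solution $w\in\BUC(V)$ of
\[
w+H(y,p+Dw)=v+\Hb(p).
\]
The functions $v_n\pm(1/n+\|v_n-v\|_\infty)$ are a supersolution and a
subsolution of this equation. Comparison gives $w=v$ in the limit, so $v$
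solves \eqref{eq:cell} with $c=\Hb(p)$.
\end{proof}

\section{The barrier and the rate of convergence}\label{sec4}

Propositions~\ref{prop:CL} and~\ref{prop:corr} provide unique solutions $u^\e$
and $\tu$. Set
\[
\ell:=\Lip\tu_0,\qquad
A:=\sup\{|H(y,\xi)|:y\in V,\ \|\xi\|\le\ell\},\qquad R:=\ell+A.
\]
By \eqref{eq:const}, $|\Hb(p)|\le A$ for $|p|\le\ell$. Comparison with
$u_0\pm At$ and with $\tu_0\pm At$ gives
\begin{equation}\label{eq:short}
|u^\e(x,t)-u_0(x)|\le At,\qquad|\tu(q,t)-\tu_0(q)|\le At.
\end{equation}
Comparing $\tu$ with its translates, we see that it is $\ell$-Lipschitz in $q$
and $A$-Lipschitz in $t$. Let $K$ be the constant of
Proposition~\ref{prop:corr} for this $R$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We prove the estimate at a given time $T$. If $T\le\e$, it follows from
\eqref{eq:short}, because $T\le T^{2/3}\e^{1/3}$. Assume $T>\e$, and put
\[
\delta:=T^{2/3}\e^{1/3},\qquad\eta:=\sqrt{\e/\delta}.
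\]
Then $\e\le\delta$, $\eta\le1$, and $T\eta=\delta$.

\medskip\noindent
\textbf{Step 1. The paraboloids.}
Extend $\tu$ to an $R$-Lipschitz function $U$ on $\R^{d+1}$ by setting
$U(q,t):=\tu_0(q)+At$ for $t<0$. Then
\begin{equation}\label{eq:super}
\tau+\Hb(p)\ge0\qquad
\text{for all }(q,t)\in\R^{d+1}\text{ and }(p,\tau)\in D^-U(q,t).
\end{equation}
For $t>0$ this is the equation for $\tu$. For $t\le0$, the left time
derivative of $U$ equals $A$, so $\tau\ge A$; moreover $|p|\le\ell$, so
$\Hb(p)\ge-A$.

Consider the inf-convolution
\[
U_\delta(z):=\min_{b\in\R^{d+1}}
\left\{U(b)+\frac{|z-b|^2}{2\delta}\right\},\qquad z\in\R^{d+1}.
\]
Writing $b=z-h$, we see that $U_\delta$ is $R$-Lipschitz and that
\begin{equation}\label{eq:infconv}
U-R^2\delta/2\le U_\delta\le U.
\end{equation}
For each grid point $a\in\e\Z^{d+1}$, choose a minimizer $b_a$ for
$U_\delta(a)$, and set $P_a=(p_a,\tau_a):=(a-b_a)/\delta$. Minimality gives
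$P_a\in D^-U(b_a)$. Hence, by \eqref{eq:super},
\begin{equation}\label{eq:slope}
|P_a|\le R,\qquad\tau_a+\Hb(p_a)\ge0.
\end{equation}
Define
\[
\phi_a(z):=U_\delta(a)+P_a\cdot(z-a)+\frac{|z-a|^2}{\delta}.
\]
Expanding $|z-b_a|^2=|(z-a)+\delta P_a|^2$, we find
\begin{equation}\label{eq:gap}
\phi_a(z)=U(b_a)+\frac{|z-b_a|^2}{2\delta}+\frac{|z-a|^2}{2\delta}
\ge U_\delta(z)+\frac{|z-a|^2}{2\delta}.
\end{equation}

\medskip\noindent
\textbf{Step 2. The lower envelope.}
For each $a$, choose an $\eta$-corrector $v_a$ for $p_a$ satisfying
\eqref{eq:K}. For $(x,t)\in V\times\R$, write $z=(\m(x),t)$ and define
\[
w_a(x,t):=\phi_a(z)+\e v_a(x/\e),\qquad
W(x,t):=\inf_{a\in\e\Z^{d+1}}w_a(x,t).
\]
We claim that
\begin{equation}\label{eq:close}
U_\delta(z)\le W(x,t)\le U_\delta(z)+C_1\e,\qquad C_1:=2R\sqrt d+d+K.
\end{equation}
The lower bound follows from \eqref{eq:gap} and $v_a\ge0$. For the upper
bound, take a grid point $a$ with $|z-a|\le\sqrt d\,\e$. Then
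$\phi_a(z)\le U_\delta(z)+2R\sqrt d\,\e+d\e^2/\delta$, and we use
$\e\le\delta$ and $v_a\le K$.

By \eqref{eq:gap} and \eqref{eq:close}, the infimum defining $W(x,t)$ is
attained, and only at indices with $|z-a|^2\le2C_1\e\delta$. Call an index
that attains it \emph{active} at $(x,t)$. Every active index satisfies
\begin{equation}\label{eq:active}
|D\phi_a(z)-P_a|=\frac{2|z-a|}{\delta}\le C_2\eta,\qquad C_2:=\sqrt{8C_1}.
\end{equation}
Only finitely many indices are active somewhere in a given bounded set. By
continuity, $W$ therefore coincides near $(x,t)$ with the minimum of those
$w_a$ that are active at $(x,t)$. By \eqref{eq:active}, each of these is
$(R+C_2+K+1)$-Lipschitz near $(x,t)$. This constant does not depend on the
point, so $W$ is Lipschitz on $V\times\R$. It is bounded on $V\times[0,T]$ by
\eqref{eq:infconv} and \eqref{eq:close}.

\medskip\noindent
\textbf{Step 3. The supersolution inequality.}
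Let $(\xi,\tau)\in D^-W(x,t)$, and let $a$ be active at $(x,t)$. Since
$w_a\ge W$ with equality at $(x,t)$, we have $(\xi,\tau)\in D^-w_a(x,t)$. As
$\phi_a$ is smooth, this means that
\[
\tau=\partial_t\phi_a(z),\qquad
\xi=D_q\phi_a(z)+\zeta\quad\text{for some }\zeta\in D^-v_a(x/\e).
\]
In particular $\|\zeta\|\le K$. Put $C_3:=C_2(1+L_{R+C_2+K})$. Using first
\eqref{eq:active} and (H3), then the supersolution property of $v_a$, and
finally \eqref{eq:slope}, we obtain
\begin{align*}
\tau+H(x/\e,\xi)
&\ge\tau_a+H(x/\e,p_a+\zeta)-C_3\eta\\
&\ge\tau_a+\Hb(p_a)-(C_3+1)\eta\\
&\ge-(C_3+1)\eta.
\end{align*}

\medskip\noindent
\textbf{Step 4. Comparison.}
By Steps~2 and~3, the function $W+R^2\delta/2+(C_3+1)\eta t$ is a bounded
Lipschitz supersolution of the equation in ${\rm(CP)}_\e$ on $V\times[0,T]$.
By \eqref{eq:infconv}, \eqref{eq:close}, and (I), it lies above $u_0$ at
$t=0$. Hence it lies above $u^\e$, by Proposition~\ref{prop:CL}(2). Since
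$W(x,T)\le\tu(\m(x),T)+C_1\e$, $\e\le\delta$, and $T\eta=\delta$, we conclude
that
\[
u^\e(x,T)-\tu(\m(x),T)\le\bigl(C_1+R^2/2+C_3+1\bigr)\,\delta.
\]
This is the required upper bound.

For the lower bound, note that $-u^\e$ and $-\tu$ solve the two Cauchy
problems with data $-u_0$ and $-\tu_0$ and with Hamiltonians
\[
H^-(y,\xi):=-H(y,-\xi),\qquad\Hb^-(p):=-\Hb(-p).
\]
Condition (H3) and the bounds involving $\ell$ and $A$ are unchanged. If $v$
is an $\eta$-corrector for $-p$ satisfying \eqref{eq:K}, then $K-v$ satisfies
\eqref{eq:K} and is an $\eta$-corrector for $p$ relative to $H^-$ and $\Hb^-$.
The argument above used coercivity only through the existence of such
correctors. It therefore applies to $-u^\e$ and $-\tu$, and gives the same
bound for $\tu(\m(x),T)-u^\e(x,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The function $\Hb$ is locally Lipschitz and coercive by
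Proposition~\ref{prop:corr}. Part~(1) follows from Proposition~\ref{prop:CL}
and Theorem~\ref{thm2}, and part~(2) was proved in Section~\ref{sec3}.
\end{proof}

The reduction to finitely many variables thus needs no separate argument. The
solution $u^\e$ is trapped between two barriers that depend on $x$ only
through $\m(x)$, apart from correctors of size $O(\e)$.

\end{document}
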